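\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\uL}{\underline{L}}
\newcommand{\uM}{\underline{M}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\area}{area}

\title{Geometric composition by reflection at a corner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that quilted Floer cohomology is unchanged by embedded
geometric composition. The isomorphism counts ordinary holomorphic half-strips.
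In the aspherical and positively monotone cases their corners are removed by
Schwarz reflection, so only the analysis of smooth Lagrangian boundaries and
transverse ends is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Correspondences and their composition}

Throughout, symplectic manifolds and Lagrangian submanifolds are closed,
coefficients are in $\Z_2$, and $M^-$ is $M$ with the sign of its form reversed.
A Lagrangian correspondence from $M_0$ to $M_1$ is a Lagrangian
$L_1\subset M_0^-\times M_1$. It is \emph{composable} with
$L_2\subset M_1^-\times M_2$ if $L_1\times L_2$ is transverse to
$M_0\times\Delta_{M_1}\times M_2$ and the projection to $M_0^-\times M_2$ embeds
the intersection. The image is then a Lagrangian $L_1\circ L_2$, the
\emph{geometric composition}.

\subsection{Floer cohomology of a cyclic sequence}

Let $\uL=(L_1,\dots,L_k)$ be a sequence of correspondences
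$L_i\subset M_{i-1}^-\times M_i$ with $M_k=M_0$. Wehrheim and Woodward \cite{WW}
attach to it a group $HF(\uL)$. For even $k$ this is the Floer cohomology of
\[
L_{(0)}=L_1\times L_3\times\dots\times L_{k-1},\qquad
L_{(1)}=L_2\times L_4\times\dots\times L_k
\]
in $\uM=M_0^-\times M_1\times\dots\times M_{k-1}$; for odd $k$ a diagonal is
inserted first. Suppose that $L_r$ and $L_{r+1}$ are composable, and let $\uL'$
be the sequence in which they are replaced by $L'=L_r\circ L_{r+1}$. We compare
$HF(\uL)$ with $HF(\uL')$ under the following hypothesis, where $\tau$ is a real
constant and $\mu$ is the Maslov index:
\begin{equation}\label{mono}
\int\nu^*\omega=\tau\,\mu(\nu)\quad
\text{for every annulus $\nu$ in $\uM$ with boundary on $(L_{(0)},L_{(1)})$.}
\end{equation}
The main theorem of Lekili and Lipyanskiy \cite{LL} is the aspherical case.

\begin{theorem}\label{aspherical}
If \eqref{mono} holds with $\tau=0$, then $HF(\uL)\cong HF(\uL')$.
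\end{theorem}

The first isomorphisms of this kind were obtained by Wehrheim and Woodward
\cite{WWc}, for $\tau\ge0$, by shrinking the strip in $M_r$ to width zero. Lekili
and Lipyanskiy replaced this singular limit by a count of quilts in which three
seams run into a puncture, the Y-end. Their proof uses Morse--Bott analysis with
exponential weights at the puncture, an index computation by excision among nine
quilts, and an identification of the bubbles that form at the puncture. The last
step was amended in \cite{LLc} by adding hypotheses (A1)--(A3), one for each of
their three theorems. Their construction has since been carried to more general
settings by Fukaya \cite{Fu} and Gao \cite{Gao}.

Our proof of Theorem \ref{aspherical} needs none of these three steps, nor
hypothesis (A1). It also gives the following, without (A2).

\begin{theorem}[positively monotone case]\label{positive}
Suppose that the $L_i$ are orientable, that \eqref{mono} holds with $\tau>0$, and
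that $L_{(0)}$ and $L_{(1)}$ have minimal Maslov number at least $3$. Then
$HF(\uL)\cong HF(\uL')$.
\end{theorem}

The same map handles the third case of \cite{LL}, in its corrected form. Only
here do we use Morse--Bott theory.

\begin{theorem}[strongly negative case]\label{negative}
Suppose that \eqref{mono} holds with $\tau<0$, and that for all $i$:
\begin{enumerate}
\item[(a)] spheres of positive area in $M_i$ have $c_1<2-\frac12\dim M_i$;
\item[(b)] discs of positive area with boundary on $L_i$ have $\mu<1-\dim L_i$;
\item[(c)] annuli of positive area in
$Z=M_{r-1}^-\times M_r\times M_r^-\times M_{r+1}$ that have boundary on
$(L_r\times L_{r+1},\,L'\times\Delta_{M_r})$, and one constant cross-section, have
$\mu<1-\dim L'$.
\end{enumerate}
Then $HF(\uL)\cong HF(\uL')$.
\end{theorem}

Condition (c) is the inequality in (A3) of \cite{LLc}; we make no claim without it.

In each case we construct a chain map $\Phi$ whose matrix is triangular with ones
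on the diagonal. This plan is that of \cite{LL}, and our curves unfold to quilts
of the same shape as theirs. The proof becomes short for three reasons. First,
the junction of the seams is placed at a right-angled corner of a half-strip,
where a reflection turns it into an ordinary boundary point. Second, at a
constant solution an element of the cokernel integrates to an antiholomorphic map
with Lagrangian boundary values, which vanishes by Stokes' theorem. This replaces
the index computation. Third, one formula for the area gives triangularity for
every $\tau$ and compactness for $\tau\ge0$. So we need no map in the opposite
direction, and for $\tau\geq 0$ we never identify a bubble.

Several ingredients are borrowed. Triangular isomorphisms defined by half-strips,
and reflection at corners with conormal boundary conditions, are due to
Abbondandolo and Schwarz \cite{AS1,AS2}. Complex structures adapted to reflection
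near a clean intersection appear in \cite{CEL}. The exclusion of bubbles by loss
of area comes from \cite{WWc}. Lemma \ref{slide}, and the kernel half of
Proposition \ref{constant}, have counterparts in \cite{LL}; both are proved here.

\section{A chain isomorphism between the two Floer complexes}

We take for granted the Floer theory of two transverse Lagrangians: generic
regularity, exponential decay, additivity of the index, compactness up to
bubbling and breaking, and gluing \cite{Fl,FHS,Se}. We also use three local facts
about holomorphic maps $w$ from a disc, or from a half-disc with boundary on a
Lagrangian \cite[\S\S4.1, 4.3]{MS}. If the area is below a fixed constant and the
radius is $\rho$, then $|dw|^2\le c\rho^{-2}\area(w)$ on the concentric domain of
radius $\rho/2$ (the mean value inequality). A sequence with bounded gradient has
a smoothly convergent subsequence. An isolated singularity of finite area is
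removable.

\subsection{The two complexes}\label{complexes}

We first fold the quilts so that the two groups are easy to compare. Put
\[
P_i=M_{i-1}^-\times M_i,\qquad
\Lambda=L_1\times\dots\times L_k\subset P_1\times\dots\times P_k .
\]
Each $M_i$ occurs twice in this product. Write the product as $X\times Y$, where
$Y$ consists of the two copies of $M_r$. Let $K\subset Y$ be the diagonal, and let
$L\subset X$ be the product of the other diagonals.

A quilted strip for $\uL$ is a tuple $u_i:\R\times[0,1]\to M_i$ with
$(u_{i-1}(s,1),u_i(s,0))\in L_i$. Cutting each $u_i$ along its middle line gives
the strip
\[
(s,t)\longmapsto\bigl(u_{i-1}(\tfrac s2,1-\tfrac t2),\,u_i(\tfrac s2,\tfrac t2)\bigr)_{i=1}^k
\]
in $X\times Y$, with boundary on $(\Lambda,L\times K)$. This is reversible, and it
respects the holomorphic curve equation, area and index. The same holds for
annuli, so \eqref{mono} holds for the pair $(\Lambda,L\times K)$.

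Composability says that $\Lambda$ is transverse to $X\times K$ and that
\[
\Lambda\cap(X\times K)=\{(q,f(q)):q\in\Lambda'\}
\]
for a smooth map $f:\Lambda'\to K$, where $\Lambda'\subset X$ is the product of
the correspondences in $\uL'$. Thus
\[
HF(\uL)=HF(\Lambda,L\times K),\qquad HF(\uL')=HF(\Lambda',L).
\]

For $i\ne r$, replace $L_i$ by $(\mathrm{id}\times\phi_i)(L_i)$, with $\phi_i$ a
generic Hamiltonian diffeomorphism of $M_i$. This preserves the hypotheses and the
groups, and makes $\Lambda'$ transverse to $L$. Then $\Lambda$ is transverse to
$L\times K$. Identifying $x$ with $(x,f(x))$, we see that both complexes are
generated by the finite set $I=\Lambda'\cap L$.

Fix regular families of compatible almost complex structures $J_t$ on $X\times Y$
and $J'_t$ on $X$. They need not be products; by the usual continuation argument
the groups do not depend on them. Let $\p$ and $\p'$ be the two differentials. The
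coefficient of $y$ in the differential of $x$ counts strips of index one from $x$
at $-\infty$ to $y$ at $+\infty$, up to translation.

\begin{lemma}\label{potential}
There is a function $a:I\to\R$ such that every strip $u$ from $x$ to $y$ with
boundary on $(\Lambda,L\times K)$, holomorphic or not, satisfies
$\area(u)-\tau\ind(u)=a(x)-a(y)$.
\end{lemma}

\begin{proof}
Two strips from $x$ to $y$ form an annulus, whose area and Maslov index are the
differences of their areas and indices. By \eqref{mono}, the left side therefore
depends only on $x$ and $y$. It is additive under concatenation. Choose a base
point in each class of generators joined by strips, and let $a(x)$ be its value on
a strip from $x$ to the base point.
\end{proof}

\subsection{Defining the half-strips}

We count pairs
\[
u:(-\infty,0]\times[0,1]\to X\times Y,\qquad v:[0,\infty)\times[0,1]\to X,
\]
with boundary on $(\Lambda,L\times K)$ and $(\Lambda',L)$ respectively, such that
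$u(0,t)\in\{v(0,t)\}\times K$. Setting $w(s,t)=(u(s,t),v(-s,t))$ turns such a pair
into one map from $\Sigma=(-\infty,0]\times[0,1]$ to $W=X\times Y\times X^-$. It
satisfies
\begin{equation}\label{bc}
w(s,0)\in A,\qquad w(0,t)\in B,\qquad w(s,1)\in C,
\end{equation}
for the Lagrangians
\[
A=\Lambda\times\Lambda',\qquad B=\{(q,\kappa,q):q\in X,\ \kappa\in K\},\qquad
C=L\times K\times L .
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\draw (0,0)--(6,0) (0,1.2)--(6,1.2) (3,0)--(3,1.2);
\node at (1.5,.6) {$X\times Y$}; \node at (4.5,.6) {$X$};
\node[below] at (1.5,0) {$\Lambda$}; \node[below] at (4.5,0) {$\Lambda'$};
\node[above] at (1.5,1.2) {$L\times K$}; \node[above] at (4.5,1.2) {$L$};
\draw (8,0)--(11,0)--(11,1.2)--(8,1.2);
\node at (9.5,.6) {$W$}; \node[below] at (9.5,0) {$A$};
\node[right] at (11,.6) {$B$}; \node[above] at (9.5,1.2) {$C$};
\end{tikzpicture}
\caption{The pair $(u,v)$ and the half-strip $w$.}
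\end{figure}

The Lagrangians $A$ and $C$ meet transversally in $I\times I$. Both meet $B$
cleanly; for $A$ this follows from the transversality of $\Lambda$ and
$X\times K$. Under $B\cong X\times K$, the intersection $A\cap B$ is the graph of
$f$ and $B\cap C$ is $L\times K$. Hence $A\cap B\cap C$ is the diagonal of
$I\times I$. At its points $TX=T\Lambda'+TL$, and so
\begin{equation}\label{span}
TB=(TA\cap TB)+(TB\cap TC).
\end{equation}

\begin{lemma}\label{involution}
There are a neighbourhood $U$ of $A\cap B$, an involution $\iota$ of $U$ with
fixed set $A\cap U$ which preserves $B\cap U$, and a compatible almost complex
structure $J_A$ on $W$, such that $\iota^*J_A=-J_A$ on $U$. The same holds with
$C$ in place of $A$, giving a structure $J_C$.
\end{lemma}

\begin{proof}
By the neighbourhood theorem for clean intersections (\cite[\S3.4]{Poz},
\cite[\S3.2]{CEL}), a neighbourhood of $A\cap B$ embeds symplectically in $T^*A$,
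with $A$ going to the zero section and $B$ to the conormal bundle of $A\cap B$.
Let $\iota$ be multiplication by $-1$ in the fibres, and let $U$ be a small
invariant neighbourhood. Choose a metric $g$ on $W$ that is $\iota$-invariant on
$U$. Write $\omega=g(S\cdot,\cdot)$ and put $J_A=S(-S^2)^{-1/2}$. Since
$\iota^*\omega=-\omega$, we have $\iota^*S=-S$ on $U$, and the claim follows.
\end{proof}

Call a smooth family $\J=(\J_{s,t})_{(s,t)\in\Sigma}$ of compatible structures on
$W$ \emph{admissible} if it equals $J_t\oplus(-J'_t)$ for $s\le-1$, equals $J_A$
near $(0,0)$, and equals $J_C$ near $(0,1)$. Fix $p>2$.

\begin{definition}
For $x,y\in I$, let $\B(x,y)$ be the space of maps $w:\Sigma\to W$ that satisfy
\eqref{bc}, tend to $(x,y)\in A\cap C$ as $s\to-\infty$, and are of class
$W^{1,p}$ relative to this limit. Let $\M(x,y)\subset\B(x,y)$ be the set of
solutions of $\p_sw+\J_{s,t}(w)\p_tw=0$.
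\end{definition}

A clean pair can be made linear in a single chart, so $\B(x,y)$ is a Banach
manifold in the usual way.

\subsection{Corners and transversality}

We discuss the corner $(0,0)$; the other is identical. Let
$Q_\rho=\{z\in\Sigma:0<|z|<\rho\}$, with $\rho$ so small that $\J=J_A$ on $Q_\rho$.

\begin{lemma}\label{corner}
There is $\hbar>0$ with the following property. If $w:Q_\rho\to W$ is holomorphic,
satisfies \eqref{bc} and has area less than $\hbar$, then $w(Q_{\rho/3})\subset U$,
and the formula
\[
w(s,-t)=\iota(w(s,t))
\]
extends $w|_{Q_{\rho/3}}$ to a smooth $J_A$-holomorphic map of the half-disc
$\{|z|<\rho/3,\ s\le0\}$ with boundary on $B$.
\end{lemma}

\begin{proof}
In the coordinate $\log z$ the domain is a half-strip of width $\pi/2$, with one
side mapped to $A$ and the other to $B$. Apply the mean value inequality on discs
and half-discs of a fixed small radius in this coordinate. It shows that for
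$\rho'<\rho/3$ the image of the arc $|z|=\rho'$ has length at most
$c\sqrt\hbar$. This path joins the compact sets $A$ and $B$, so it lies in $U$ if
$\hbar$ is small.

The reflected map is continuous because $\iota$ fixes $A\cap U$. It is holomorphic
because $\iota$ reverses $J_A$, and it has boundary on $B$ because $\iota$
preserves $B\cap U$. It has finite area, so the singularity at $0$ is removable.
\end{proof}

The linearized operator $D_w:W^{1,p}\to L^p$ at $w\in\B(x,y)$ reflects in the same
way. At $w(0,0)$ the map $d\iota$ is an antilinear isometry that fixes $TA$ and
preserves $TB$. Hence there is a unitary frame in which $TA=\R^n$ and
$TB=\R^d\times i\R^{n-d}$. Extend the frame along the two sides, keeping these
equalities, and then to a neighbourhood of the corner. There $D_w$ is
$\p_s+i\p_t$ plus a term of order zero. The rule
$\xi(s,-t)=\overline{\xi(s,t)}$ identifies it with the conjugation-invariant part
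of a Cauchy--Riemann operator on a half-disc, with boundary condition
$\R^d\times i\R^{n-d}$. So the elliptic estimate, and regularity for weak
solutions of the equation and its adjoint \cite[Appendices B, C]{MS}, hold at a
corner just as at any other boundary point. Since $A$ is transverse to $C$, the
operator $D_w$ is Fredholm, and $\ind(w)=\ind D_w$ is locally constant on
$\B(x,y)$.

\begin{proposition}\label{generic}
For generic admissible $\J$, the operator $D_w$ is onto at every solution.
\end{proposition}

\begin{proof}
Vary $\J$ over an open disc $O\subset(-1,0)\times(0,1)$ away from the corners. By
unique continuation, a non-constant solution has $dw\ne0$ somewhere in $O$. As
$\J$ may depend on the point of $O$, the standard Sard--Smale argument applies to
all such solutions \cite[\S\S3.2, 6.7]{MS}. Constant solutions are regular for
every $\J$ by the next proposition.
\end{proof}

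\subsection{The linearization at a constant map}

\begin{proposition}\label{constant}
For every admissible $\J$, the linearized operator at a constant solution is an
isomorphism. In particular its index is zero.
\end{proposition}

\begin{proof}
The constant is a point of $A\cap B\cap C$. In this proof $A,B,C$ stand for the
tangent spaces there, and $D\xi=\p_s\xi+\J\p_t\xi$ with $\J=\J_{s,t}$ linear.
Elements of the kernel and cokernel are smooth up to the corners by reflection.
They decay exponentially as $s\to-\infty$ because $A\cap C=0$.

Suppose that a smooth, exponentially decaying $\zeta$ satisfies \eqref{bc} and
$\p_s\zeta=\pm\J\p_t\zeta$. By Stokes' theorem,
\begin{equation}\label{stokes}
\int_\Sigma|\p_t\zeta|^2=\mp\int_\Sigma\omega(\p_s\zeta,\p_t\zeta)
=\mp\tfrac12\int_{\p\Sigma}\omega(\zeta,d\zeta)=0,
\end{equation}
since each side of $\Sigma$ is mapped to a Lagrangian subspace. Hence $\zeta=0$.
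With the minus sign, this shows that $\ker D=0$.

Now let $\eta$ represent an element of the cokernel, so that
$\int_\Sigma\omega(\eta,D\xi)=0$ for all $\xi$ satisfying \eqref{bc}. Integration
by parts gives
\[
\p_s\eta=\p_t(\J\eta),\qquad \J\eta(s,0)\in A,\qquad \eta(0,t)\in B,\qquad
\J\eta(s,1)\in C .
\]
Put $\zeta(s,t)=\int_{-\infty}^s(\J\eta)(\sigma,t)\,d\sigma$. Then
$\p_s\zeta=\J\eta$ and $\p_t\zeta=\eta$, so $\p_s\zeta=\J\p_t\zeta$. Moreover
\[
\zeta(s,0)\in A,\qquad \zeta(s,1)\in C,\qquad \zeta(0,t)\in b+B,
\quad\text{where } b=\zeta(0,0).
\]
The vector $b$ lies in $A$ and in $B+C$. It is therefore $\omega$-orthogonal to
$A\cap B$ and to $B\cap C$. By \eqref{span} these two subspaces span the
Lagrangian $B$, so $b\in B$. Thus $\zeta$ satisfies \eqref{bc}, and
\eqref{stokes} gives $\eta=\p_t\zeta=0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{aspherical}}\label{end}

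The next lemma holds for every $\tau$.

\begin{lemma}\label{slide}
Every $w\in\B(x,y)$ has the same area and index as some strip from $x$ to $y$ with
boundary on $(\Lambda,L\times K)$. Consequently
\begin{equation}\label{area}
\area(w)=a(x)-a(y)+\tau\ind(w).
\end{equation}
\end{lemma}

\begin{proof}
We slide the dividing line in Figure 1 to the right. Write $w$ as a pair $(u,v)$.
After a homotopy it is smooth and $v\equiv y$ for large $s$. Choose a piecewise
smooth map $\kappa:[0,\infty)\times[0,1]\to K$ with
\[
u(0,t)=(v(0,t),\kappa(0,t)),\qquad \kappa(s,0)=f(v(s,0)),\qquad
\kappa\equiv f(y)\ \text{ for large }s .
\]
This is possible because the first two conditions agree at $(0,0)$, and the domain
retracts onto the union of these two sides. Let $\hat u$ equal $u$ for $s\le0$ and
$(v,\kappa)$ for $s\ge0$. It is a strip from $x$ to $y$ with boundary on
$(\Lambda,L\times K)$. It has the same area as $w$, since $K$ is Lagrangian.

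The maps $w_\sigma(s,t)=(\hat u(\sigma+s,t),v(\sigma-s,t))$, $\sigma\ge0$, form a
path in $\B(x,y)$ starting at $w$. For large $\sigma$, the map $w_\sigma$ is the
strip $(\hat u,y)$ glued to the constant half-strip at $(y,y)$. By additivity and
Proposition \ref{constant}, $\ind(w)=\ind(\hat u)$. Now apply Lemma
\ref{potential}.
\end{proof}

A strip from $x$ to $y$ with boundary on $(\Lambda',L)$ can be glued to the
constant half-strip at $(x,x)$, so it also obeys \eqref{area}. The compactness
arguments below therefore apply to such strips as well, and show that $\p'$ is
defined.

Fix a generic admissible $\J$, and let $\M^d(x,y)$ be the $d$-dimensional manifold
of solutions of index $d$.

\medskip\noindent\emph{Compactness.}
Let $w_n\in\M^d(x,y)$ with $d\in\{0,1\}$. By \eqref{area}, all $w_n$ have the same
area. Pass to a subsequence as in Floer's compactness theorem. Area concentrates
at finitely many points. Away from these points and the corners, $w_n$ converges to
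a chain consisting of a half-strip $w_\infty$ and some non-constant holomorphic
strips with boundary on $(A,C)$. Lemma \ref{corner} extends $w_\infty$ smoothly
over the corners. If no area concentrates at a corner, the lemma applies with one
radius to all large $n$, and a subsequence of the reflected maps converges
smoothly there.

Concatenating the chain gives an element $\hat w\in\B(x,y)$, whose area and index
are the sums of those of the pieces. We have
\begin{equation}\label{loss}
\area(\hat w)\le\area(w_n),\quad
\text{with equality only if no area concentrates anywhere.}
\end{equation}
When $\tau=0$, formula \eqref{area} forces equality. So $w_n$ converges to the
chain without bubbling, and $\ind(\hat w)=d$.

\medskip\noindent\emph{The chain map.}
All pieces of the chain are regular, so $\ind(w_\infty)\ge0$ and each strip has
index at least one. Hence $\M^0(x,y)$ is finite, and we put
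\[
\Phi(x)=\sum_{y\in I}\#\M^0(x,y)\,y .
\]
Likewise $\M^1(x,y)$ is compact up to the breaking off of one strip of index one.
Such a strip is holomorphic for $J_t\oplus(-J'_t)$, so it consists of a constant in
one factor and a strip counted by $\p$ or $\p'$ in the other. Gluing takes place at
the transverse end, away from the corners, and shows that each broken
configuration is the limit of exactly one end of $\M^1(x,y)$. Counting ends gives
$\Phi\p=\p'\Phi$.

\medskip\noindent\emph{Invertibility.}
By \eqref{area}, an element of $\M^0(x,y)$ has area $a(x)-a(y)$. This is positive
unless the solution is constant, in which case $x=y$. Conversely, the constant at
$(x,x)$ belongs to $\M^0(x,x)$ by Proposition \ref{constant}. Therefore
\[
\Phi(x)=x+\sum_{a(y)<a(x)}\#\M^0(x,y)\,y ,
\]
and $\Phi$ is an isomorphism of chain complexes. This proves Theorem
\ref{aspherical}. \qed

\section{Extensions to the monotone cases}

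The assumption $\tau=0$ was used only to rule out concentration of area. It
remains to do this for $\tau\ne0$.

\subsection{Proof of Theorem \ref{positive}}

The Lagrangians $\Lambda$ and $L\times K$ are orientable, so annuli with boundary
on them have even Maslov index. By Lemma \ref{slide}, all elements of $\B(x,y)$
have indices of the same parity. Suppose that the inequality in \eqref{loss} is
strict. Since $\tau>0$, formula \eqref{area} gives $\ind(\hat w)<d$, and hence
$\ind(\hat w)\le d-2<0$. This is impossible, because every piece of the chain is
regular.

Thus $\Phi$ is again invertible, and $\Phi\p=\p'\Phi$. The bound on Maslov numbers
is what ensures $\p^2=0$ \cite{WW}, and then $(\p')^2=\Phi\p^2\Phi^{-1}=0$ as well.
\qed

\subsection{Proof of Theorem \ref{negative}}

For $\tau<0$ a loss of area raises the index, so we must arrange that there are no
bubbles at all. Conditions (a)--(c) achieve this for almost complex structures
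close to a product, and these need not be reversed by $\iota$. We therefore give
up the reflection. We treat each corner as a strip-like end, in logarithmic
coordinates $(\sigma,\theta)\in[0,\infty)\times[0,1]$, on which $\J$ is a path
$J_\theta$ of our choice. We use the following standard facts about a clean pair
$(P,Q)$; see \cite{FOOO,Sch,Wo}.
\begin{itemize}
\item On an end with boundary on $(P,Q)$, a solution of finite area converges
exponentially to a point of $P\cap Q$. With a small exponential weight, and the
limit left free, the linearized operator is Fredholm. Sequences of bounded area,
for convergent almost complex structures, converge up to spheres, discs and
broken strips.
\item For a generic path $J_\theta$, all non-constant strips with boundary on
$(P,Q)$ are regular. If both limits of a strip lie in one component of $P\cap Q$,
of dimension $n$, then its index is $n+\mu$. Here $\mu$ is the Maslov index of the
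annulus obtained by closing up the strip along a path in that component.
\end{itemize}

\medskip\noindent\emph{Constant solutions.}
Proposition \ref{constant} needs one extra check: that $d\zeta$ decays on the new
ends when $\zeta$ comes from the cokernel. On the $(A,B)$-end, say,
$\chi=\p_\sigma\zeta$ solves $\p_\sigma\chi=J_\theta\p_\theta\chi$ with boundary
values in $TA$ and $TB$, and grows no faster than the small weight allows. So it
converges exponentially to a vector $e\in TA\cap TB$. The section
$\beta(\sigma)e$, with $\beta$ a cutoff equal to $1$ near $\sigma=\infty$, lies in
the domain of $D$. Pairing its image with the cokernel element, and moving the
cutoff to infinity, gives $\int_0^1\omega(e,J_\theta e)\,d\theta=0$. Hence $e=0$,
and $\zeta$ extends continuously to the corner. The proofs of Propositions
\ref{generic} and \ref{constant} and of Lemma \ref{slide} now apply as written.

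\medskip\noindent\emph{Choosing the almost complex structures.}
By \eqref{area}, solutions of non-negative index have area at most
$E=\max a-\min a$. In what follows, all spheres, discs and strips are holomorphic,
non-constant and of area at most $E$. We remove them in three steps.

(1) Choose a generic structure on each $M_i$. By (a), the space of simple spheres
has negative dimension $\dim M_i+2c_1-6$, so there are no spheres. Give $W$ the
product structure, with the appropriate signs. The Lagrangians $B$ and $C$ are
products of diagonals. Hence a disc on $B$ or $C$, or a strip on $(C,B)$, would
unfold to spheres in the $M_i$, and there are none. By compactness, the absence of
all these curves persists under small perturbations.

(2) Let $P'=M_{r-1}^-\times M_{r+1}$. Perturb the product structures on the $P_i$
and on $P'$ slightly, to generic ones. A disc on $L'$, multiplied by a suitable
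constant in $\Delta_{M_r}$, gives an annulus as in (c). So by (b) and (c), the
spaces of simple discs on $L_i$ and on $L'$ have negative dimension. If there is
any non-constant disc then there is a simple one \cite{KO,Laz}, so there are no
discs. Let $J^*$ be the resulting product structure on
\[
W=W_0\times\prod_{i\ne r,r+1}(P_i\times P_i^-),\qquad
W_0=P_r\times P_{r+1}\times (P')^- .
\]
It has no discs on $A$, and this too persists under small perturbations.

(3) The Lagrangians $A$ and $B$ are products for this decomposition. In a factor
$P_i\times P_i^-$, a strip on $(A,B)$ would unfold to a disc on $L_i$, so there is
none. On $W_0$, perturb $J^*$ slightly to a generic path $J_\theta$. Any strip in
this factor unfolds, as a continuous map, to a strip in $Z$ with boundary on
$(L_r\times L_{r+1},L'\times\Delta_{M_r})$, with the same area and Maslov index.
Its two limits lie in the same component of the clean intersection, which is a
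copy of $L'$, because its boundary path in $L'$ joins them. By (c) its index is
$\dim L'+\mu\le0$. But a regular non-constant strip has index at least one. So
there are no strips on $(A,B)$.

\medskip
Now take regular families $J_t$ and $J'_t$ close to the two factors of $J^*$. They
admit no spheres or discs, so they compute the two Floer groups. Take $\J$ generic
and close to $J^*$, equal to $J_t\oplus(-J'_t)$ for $s\le-1$, to the path of step
(3) on the $(A,B)$-end, and to $J^*$ on the $(C,B)$-end. A sequence in
$\M^0(x,y)$ or $\M^1(x,y)$ can then degenerate only by breaking at $s=-\infty$.
The last two steps of Section \ref{end} show that $\Phi$ is an isomorphism of
chain complexes. \qed

\begin{thebibliography}{FOOO}

\bibitem[AS1]{AS1} A. Abbondandolo, M. Schwarz, \emph{On the Floer homology of
cotangent bundles}, Comm. Pure Appl. Math. \textbf{59} (2006), 254--316.

\bibitem[AS2]{AS2} A. Abbondandolo, M. Schwarz, \emph{Floer homology of cotangent
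bundles and the loop product}, Geom. Topol. \textbf{14} (2010), 1569--1722.

\bibitem[CEL]{CEL} K. Cieliebak, T. Ekholm, J. Latschev, \emph{Compactness for
holomorphic curves with switching Lagrangian boundary conditions}, J. Symplectic
Geom. \textbf{8} (2010), 267--298; arXiv:0903.2200.

\bibitem[Fl]{Fl} A. Floer, \emph{Morse theory for Lagrangian intersections},
J. Differential Geom. \textbf{28} (1988), 513--547.

\bibitem[FHS]{FHS} A. Floer, H. Hofer, D. Salamon, \emph{Transversality in
elliptic Morse theory for the symplectic action}, Duke Math. J. \textbf{80}
(1995), 251--292.

\bibitem[Fu]{Fu} K. Fukaya, \emph{Unobstructed immersed Lagrangian correspondence
and filtered $A_\infty$ functor}, arXiv:1706.02131.

\bibitem[FOOO]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, \emph{Lagrangian
intersection Floer theory: anomaly and obstruction}, Amer. Math. Soc. and
International Press, 2009.

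\bibitem[Gao]{Gao} Y. Gao, \emph{Wrapped Floer cohomology and Lagrangian
correspondences}, arXiv:1703.04032.

\bibitem[KO]{KO} D. Kwon, Y.-G. Oh, \emph{Structure of the image of
(pseudo)-holomorphic discs with totally real boundary condition}, Comm. Anal.
Geom. \textbf{8} (2000), 31--82.

\bibitem[Laz]{Laz} L. Lazzarini, \emph{Existence of a somewhere injective
pseudo-holomorphic disc}, Geom. Funct. Anal. \textbf{10} (2000), 829--862.

\bibitem[LL]{LL} Y. Lekili, M. Lipyanskiy, \emph{Geometric composition in quilted
Floer theory}, Adv. Math. \textbf{236} (2013), 1--23; arXiv:1003.4493.

\bibitem[LLc]{LLc} Y. Lekili, M. Lipyanskiy, \emph{Corrigendum to ``Geometric
composition in quilted Floer theory''}, Adv. Math. \textbf{308} (2017),
1340--1345.

\bibitem[MS]{MS} D. McDuff, D. Salamon, \emph{$J$-holomorphic curves and
symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[Poz]{Poz} M. Po\'zniak, \emph{Floer homology, Novikov rings and clean
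intersections}, in Northern California Symplectic Geometry Seminar, Amer. Math.
Soc. Transl. Ser. 2, \textbf{196} (1999), 119--181.

\bibitem[Sch]{Sch} F. Schm\"aschke, \emph{Floer homology of Lagrangians in clean
intersection}, arXiv:1606.05327.

\bibitem[Se]{Se} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory},
European Math. Soc., 2008.

\bibitem[WW]{WW} K. Wehrheim, C. Woodward, \emph{Quilted Floer cohomology}, Geom.
Topol. \textbf{14} (2010), 833--902; corrigendum, Geom. Topol. \textbf{16} (2012),
127--154.

\bibitem[WWc]{WWc} K. Wehrheim, C. Woodward, \emph{Floer cohomology and geometric
composition of Lagrangian correspondences}, Adv. Math. \textbf{230} (2012),
177--228; arXiv:0905.1368.

\bibitem[Wo]{Wo} C. Woodward, \emph{Gauged Floer theory of toric moment fibers},
Geom. Funct. Anal. \textbf{21} (2011), 680--749; corrected version
arXiv:1004.2841.

\end{thebibliography}

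\end{document}
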